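\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bs}{\boldsymbol}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Multivariate Gauss Hypergeometric Covariance Kernel: Necessary and Sufficient Validity Conditions and the Attainable Ranges, Smoothness and Cross-Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which correlation ranges, smoothness parameters and collocated correlations can coexist in the multivariate Gauss hypergeometric kernel, a compactly-supported covariance model for vector random fields in $\mathbb{R}^d$. For any number of variables, a positive definite collocated covariance matrix can be combined with given range and smoothness matrices if, and only if, the cross-smoothness of each correlated pair is at least the average of its two direct smoothness parameters. Neither the ranges nor the size of the correlations are restricted, a property that the multivariate Mat\'ern kernel does not have. The result follows from a necessary and sufficient validity condition, the positive semidefiniteness of a single closed-form matrix, which is established on an explicit set of parameters with nonempty interior. Any non-spherical direct covariances of the family can be embedded in such a model, whereas a spherical one determines its cross-covariances when $d\geq2$. The proofs rest on nonasymptotic two-sided bounds for the spectral density. These bounds also convert every valid multivariate Mat\'ern kernel into a compactly-supported one, with an explicit control of the loss in correlation and in cokriging accuracy.
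\end{abstract}

\section{Introduction}

Cokriging and cosimulation of coregionalized variables require a matrix-valued covariance kernel \citep{CD, GK}. Practitioners wish to control three of its features: the distances at which the direct and cross-covariances vanish, their smoothness at the origin, and the correlations between variables at the same location. The difficulty is that positive semidefiniteness ties these features together.

The reference model is the multivariate Mat\'ern kernel. \cite{GKS} described its parameter space for two variables and gave a closed-form condition for a parsimonious version with any number of variables. More flexible sufficient conditions are due to \cite{AGS} and \cite{EPW}. This kernel has two drawbacks. It is not compactly supported, so that its covariance matrices are dense, and it limits the correlation between variables of different smoothness \citep{BHP}.

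Compact support can be obtained by tapering \citep{FGN} or by convolution \citep{MG}, at the cost of leaving the parametric family of the direct covariances. Within a parametric family, sufficient conditions for matrix-valued Askey and Wendland kernels were given by \cite{PDBB} and \cite{DPB}. The closest work is that of \cite{EA}, who introduced the Gauss hypergeometric kernel, which contains the spherical, Askey and generalized Wendland kernels, and proposed its multivariate version as a compactly-supported alternative to the Mat\'ern model. They gave five sets of sufficient conditions, in all of which the direct covariances have the same smoothness, and three bivariate kernels, in all of which the ranges are equal. Further sufficient conditions were obtained by \cite{EP}, and the univariate parameter space was revisited by \cite{BCFE}. These works leave open what the multivariate kernel can actually represent, and how far the known conditions are from being necessary.

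This paper answers the first question for every nonsingular collocated covariance matrix: the only obstruction is the Cauchy--Schwarz inequality between the direct and cross-smoothness parameters (Theorem \ref{attain}). Concerning the second one, it gives a closed-form validity condition that is necessary and sufficient for any number of variables, each with its own range, smoothness and shape (Theorem \ref{exact}). This condition applies on an explicit region of the parameter space, not on all of it. The outline is as follows. Section \ref{uni} bounds the univariate spectral density, Section \ref{multi} contains the main results, Section \ref{pars} examines a parsimonious subfamily and Section \ref{concl} concludes. Lemmas are gathered in Appendix \ref{appA} and the proofs of the theorems in Appendix \ref{appB}.

\section{Two-sided bounds for the univariate spectral density}
\label{uni}

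\subsection{Notation}

Let $(x)_n=\Gamma(x+n)/\Gamma(x)$. For $x\geq0$, put
\[
F(\alpha,\beta,\gamma;x)={}_1F_2(\alpha;\beta,\gamma;-x),\qquad L(\alpha,\beta;x)={}_1F_1(\alpha;\beta;-x),\qquad R(\alpha,\beta;x)=L(\alpha,\beta;x)-e^{-x}.
\]
The parameters are omitted when there is no ambiguity, and $b$ always stands for $\beta-\alpha$. For $d\geq0$, $\mathcal P_d$ is the set of triplets $(\alpha,\beta,\gamma)$ such that
\[
\alpha>\tfrac d2,\qquad 2(\beta-\alpha)(\gamma-\alpha)\geq\alpha,\qquad \beta+\gamma\geq3\alpha+\tfrac12 .
\]
A triplet is called \emph{spherical} if $\{\beta,\gamma\}=\{\alpha+\frac12,2\alpha\}$. In that case, $F(x^2)$ is proportional to $x^{1-2\alpha}J^2_{\alpha-1/2}(x)$, with $J$ the Bessel function of the first kind. Two published results will be used.

First, $F$ is strictly positive on $[0,+\infty[$ for every non-spherical triplet of $\mathcal P_0$ \citep[Theorem 4.2]{CCY}. It is therefore nonnegative for every triplet of $\mathcal P_0$.

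Second \citep{EA}, for $d\geq1$, $a>0$ and $(\alpha,\beta,\gamma)\in\mathcal P_d$, the Gauss hypergeometric kernel
\[
G_d(\bs h;a,\alpha,\beta,\gamma)=\frac{\Gamma(\beta-\frac d2)\Gamma(\gamma-\frac d2)}{\Gamma(\sigma)\Gamma(\alpha-\frac d2)}\,z^{\sigma-1}\,{}_2F_1(\beta-\alpha,\gamma-\alpha;\sigma;z),\qquad z=\Big(1-\frac{\|\bs h\|^2}{a^2}\Big)_+,
\]
with $\sigma=\beta+\gamma-\alpha-\frac d2$, is a continuous correlation function in $\mathbb R^d$ with spectral density
\begin{equation}
\label{density}
\widetilde G_d(\bs u)=\zeta\,F(\alpha,\beta,\gamma;\pi^2a^2\|\bs u\|^2),\qquad
\zeta=\frac{\pi^{d/2}a^d\,\Gamma(\alpha)\Gamma(\beta-\frac d2)\Gamma(\gamma-\frac d2)}{\Gamma(\alpha-\frac d2)\Gamma(\beta)\Gamma(\gamma)}.
\end{equation}
Here $a$ is the range, $\alpha$ the smoothness, $\beta$ and $\gamma$ are shape parameters and $\zeta$ is the integral range. The generalized Wendland kernels correspond to $\gamma=\beta+\frac12$. With the same Fourier convention, the Mat\'ern correlation $M_d(\cdot;s,\alpha)$ with scale $s$ and smoothness index $\alpha-\frac d2$ has spectral density
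\begin{equation}
\label{matern}
\widetilde M_d(\bs u)=\frac{(4\pi s^2)^{d/2}\,\Gamma(\alpha)}{\Gamma(\alpha-\frac d2)}\,(1+4\pi^2s^2\|\bs u\|^2)^{-\alpha}.
\end{equation}

\subsection{Comparison with the Laguerre and Mat\'ern kernels}

The Laguerre kernel, whose spectral density is a rescaled $L$, and the Mat\'ern kernel are uniform limits of $G_d$ \citep{EA, BCP}. Uniform convergence of covariances does not preserve multivariate validity, which depends on ratios of spectral densities at all frequencies. The next two theorems control these ratios. For $\beta>\alpha$ and $\gamma>2\alpha+1$, define
\begin{equation}
\label{eta}
\eta(\alpha,\beta,\gamma)=\frac{\alpha(\alpha+1)}{\gamma-2\alpha-1}\,\max\Big\{1,\frac{2}{b(b+1)}\Big\}.
\end{equation}

\begin{theorem}[Laguerre bounds]
\label{lag}
Let $\beta>\alpha>\frac12$, $\gamma>2\alpha+1$ and $\eta=\eta(\alpha,\beta,\gamma)\leq1$. Then $(\alpha,\beta,\gamma)\in\mathcal P_0$ and, for all $x\geq0$ and $t\in\,]0,1]$,
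\begin{equation}
\label{lagbound}
-\eta\,R(x)\ \leq\ F(\gamma tx)-L(x)\ \leq\ \frac{t^{-2\alpha}-1}{2\min\{1,b\}}\,R(x).
\end{equation}
In particular, $0\leq L(x)-F(\gamma x)\leq\eta R(x)$.
\end{theorem}

\begin{theorem}[Mat\'ern bounds]
\label{mat}
Let $\alpha>\frac d2$ and $\beta,\gamma>2\alpha+1$ be such that
\[
\tau(\alpha,\beta,\gamma):=\frac{\alpha(\alpha+1)}{\beta-2\alpha-1}+\frac{\alpha(\alpha+1)}{\gamma-2\alpha-1}<1 .
\]
Then $1-\tau\leq(1+x)^\alpha F(\beta\gamma x)\leq1$ for all $x\geq0$. If $a=2s\sqrt{\beta\gamma}$, the ratio of the spectral densities \eqref{density} and \eqref{matern} lies between $1-\tau$ and $(1-\tau)^{-1}$ at every frequency.
\end{theorem}

\section{Parameter space of the multivariate kernel}
\label{multi}

Let $\bs a,\bs\alpha,\bs\beta,\bs\gamma,\bs\rho$ be real symmetric $p\times p$ matrices, $p\geq2$, with $a_{ij}>0$, $(\alpha_{ij},\beta_{ij},\gamma_{ij})\in\mathcal P_d$ and $\rho_{ii}>0$. The multivariate Gauss hypergeometric kernel is
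\begin{equation}
\label{kernel}
\bs G(\bs h)=\big[\rho_{ij}\,G_d(\bs h;a_{ij},\alpha_{ij},\beta_{ij},\gamma_{ij})\big]_{i,j=1}^p,\qquad\bs h\in\mathbb R^d,
\end{equation}
so that $\bs\rho=\bs G(\bs 0)$ is the collocated covariance matrix. Subscripts $ij$ on $b$, $\zeta$, $\eta$ and $\tau$ refer to the parameters of the $(i,j)$ entry. The all-ones matrix is denoted by $\bs1$, the element-wise product by $\circ$, and $\bs A\succeq\bs B$ means that $\bs A-\bs B$ is positive semidefinite.

By the criterion of \cite{Cramer}, $\bs G$ is a valid covariance kernel if, and only if, its spectral density matrix
\begin{equation}
\label{specmat}
\widetilde{\bs G}(\bs u)=[\rho_{ij}\zeta_{ij}]\circ\bs F(\bs u),\qquad \bs F(\bs u)=\big[F(\alpha_{ij},\beta_{ij},\gamma_{ij};\pi^2a_{ij}^2\|\bs u\|^2)\big],
\end{equation}
is positive semidefinite for every $\bs u$. The choice $\bs u=\bs0$ gives the necessary condition
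\begin{equation}
\label{Z}
\left[\rho_{ij}\,a_{ij}^d\,\frac{\Gamma(\alpha_{ij})\Gamma(\beta_{ij}-\frac d2)\Gamma(\gamma_{ij}-\frac d2)}{\Gamma(\alpha_{ij}-\frac d2)\Gamma(\beta_{ij})\Gamma(\gamma_{ij})}\right]_{i,j=1}^p\succeq0 .
\end{equation}

\begin{definition}[Exact structure]
The quadruple $(\bs a,\bs\alpha,\bs\beta,\bs\gamma)$ is exact if, for every $\bs\rho$, the kernel \eqref{kernel} is valid if, and only if, \eqref{Z} holds.
\end{definition}

Exactness is equivalent to $\bs F(\bs u)\succeq0$ for all $\bs u$. One direction is Schur's product theorem, and the other follows by taking $\rho_{ij}=1/\zeta_{ij}$. The bivariate kernels of \cite{EA} are based on inequalities of this type.

\subsection{Necessary and sufficient validity conditions}

When $\gamma_{ij}>2\alpha_{ij}+1$ for all $i,j$, put
\[
t_{ij}=\frac{a_{ij}^2/\gamma_{ij}}{\max_{k,l}a_{kl}^2/\gamma_{kl}},\qquad
\varepsilon_{ii}=\eta_{ii},\qquad
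\varepsilon_{ij}=\max\Big\{\eta_{ij},\ \frac{t_{ij}^{-2\alpha_{ij}}-1}{2\min\{1,b_{ij}\}}\Big\}\quad(i\neq j).
\]
The simplest case is that of cross ranges $a_{ij}=\ell\sqrt{\gamma_{ij}}$ and direct ranges $a_{ii}\leq\ell\sqrt{\gamma_{ii}}$ for some length $\ell$, in which $\varepsilon_{ij}=\eta_{ij}$ for all $i,j$.

\begin{theorem}[Multivariate necessary and sufficient validity conditions]
\label{exact}
Let $\beta_{ij}>\alpha_{ij}>\frac d2$ and $\gamma_{ij}>2\alpha_{ij}+1$ for all $i,j$. Assume that one of the following sets of conditions holds, and define $\delta_1,\ldots,\delta_p$ accordingly:
\begin{itemize}
\item[(1).] $\bs\alpha$ is conditionally negative semidefinite, $b_{ij}=b_0$ for $i\neq j$, $b_{ii}>b_0$, and
\[
\delta_i=\frac{\alpha_{ii}(b_{ii}-b_0)}{b_{ii}(\alpha_{ii}+b_0)};
\]
\item[or]
\item[(2).] $\bs\beta$ is conditionally negative semidefinite, $\bs\beta-\bs\alpha$ is positive semidefinite, and every $\delta_i$ is the smallest eigenvalue of the matrix $[b_{ij}/\beta_{ij}]$ rescaled to unit diagonal;
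\item[or]
\item[(3).] $2\alpha_{ij}\geq\alpha_{ii}+\alpha_{jj}$ for all $i,j$, and
\[
\delta_i=1-\sum_{j\neq i}\frac{w_{ij}}{\sqrt{v_iv_j}},\qquad v_i=\frac{\alpha_{ii}b_{ii}}{\beta_{ii}},\qquad w_{ij}=\frac{\Gamma(\beta_{ij})}{\Gamma(\alpha_{ij})\Gamma(b_{ij})}.
\]
\end{itemize}
If
\begin{equation}
\label{threshold}
\sum_{j=1}^p\varepsilon_{ij}\leq\delta_i,\qquad i=1,\ldots,p,
\end{equation}
then all the triplets belong to $\mathcal P_d$, and the kernel \eqref{kernel} is valid in $\mathbb R^d$ if, and only if, \eqref{Z} holds.
\end{theorem}

\begin{remark}
The hypotheses do not involve $\bs\rho$, and they involve $d$ only through $\alpha_{ij}>\frac d2$. Under Conditions (3) with strict inequalities, they define a nonempty open set of quadruples $(\bs a,\bs\alpha,\bs\beta,\bs\gamma)$. The valid kernels are those with $\rho_{ij}=\omega_{ij}/\zeta_{ij}$ and $\bs\omega\succeq0$, so a Cholesky factor of $\bs\omega$ parameterizes them without constraints.
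\end{remark}

\begin{example}
Let $d=2$ and consider $p$ variables with arbitrary $\alpha_{ii}\in[\frac32,\frac52]$, i.e., with a smoothness between that of the exponential kernel and that of the Mat\'ern kernel of index $\frac32$. Take $\alpha_{ij}=\frac12(\alpha_{ii}+\alpha_{jj})$, $b_{ij}=1$ and $a_{ij}=\ell\sqrt{\gamma_{ij}}$ for $i\neq j$, with any $\gamma_{ij}\geq30p+6$, $b_{ii}\geq2$ and $a_{ii}\leq\ell\sqrt{\gamma_{ii}}$. Conditions (1) hold with $\delta_i\geq0.3$, while $\varepsilon_{ij}\leq8.75/(30p)$. The kernel is therefore valid if, and only if,
\[
\left[\frac{\rho_{ij}\,a_{ij}^2\,(\alpha_{ij}-1)}{(\beta_{ij}-1)(\gamma_{ij}-1)}\right]_{i,j=1}^p\succeq0 .
\]
The direct covariances may be generalized Wendland kernels with different ranges and smoothness.
\end{example}

\subsection{Attainable ranges, smoothness and collocated correlations}

\begin{theorem}[Attainable parameters]
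\label{attain}
Let $\bs a$ and $\bs\alpha$ be symmetric matrices with $a_{ij}>0$ and $\alpha_{ij}>\frac d2$, and let $\bs\rho$ be positive definite. There exist shape matrices $\bs\beta$ and $\bs\gamma$ for which \eqref{kernel} is valid in $\mathbb R^d$ if, and only if,
\begin{equation}
\label{mid}
\alpha_{ij}\geq\frac{\alpha_{ii}+\alpha_{jj}}2\qquad\text{whenever }\rho_{ij}\neq0 .
\end{equation}
Moreover, there is a constant $C$, depending only on $d$, $\bs a$ and $\bs\alpha$, with the following property. For each $\lambda\in\,]0,1]$, a single choice of shapes with $\beta_{ij}\leq C$ and $\gamma_{ij}\leq C/\lambda$ is valid for all the correlation matrices $\bs\rho$ that satisfy \eqref{mid} and have no eigenvalue below $\lambda$.
\end{theorem}

\begin{remark}
\label{barrier}
The Mat\'ern kernel does not have this property. For unit variances, validity implies $|\rho_{12}|\leq\int(\widetilde M_{11}\widetilde M_{22})^{1/2}\,\mathrm d\bs u$, where $\widetilde M_{11}$ and $\widetilde M_{22}$ are the direct spectral densities. This integral is a continuous function of the ratio of the two scales, tends to zero when the ratio tends to zero or to infinity, and is less than one if $\alpha_{11}\neq\alpha_{22}$. Hence $|\rho_{12}|$ stays bounded away from one, whatever the scales and the cross-covariance.
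\end{remark}

\begin{remark}
For small $\lambda$, the kernels used in the proof are close to a common Gaussian covariance, whose scale is smaller than the ranges by a factor of order $\sqrt\lambda$. Some closeness of the direct covariances is unavoidable: in any stationary model with unit variances, they differ by at most $2\sqrt{2(1-|\rho_{12}|)}$.
\end{remark}

\subsection{Prescribed direct covariances}

Theorem \ref{exact} requires the direct shape parameters $\gamma_{ii}$ to be large enough. The next two theorems deal with arbitrary direct covariances of the family, including those on the boundary of $\mathcal P_d$.

\begin{theorem}[Embedding of non-spherical kernels]
\label{embed}
For $i=1,\ldots,p$, let $a_{ii}>0$ and let $(\alpha_{ii},\beta_{ii},\gamma_{ii})\in\mathcal P_d$ be non-spherical. Let $2\alpha_{ij}\geq\alpha_{ii}+\alpha_{jj}$ for $i\neq j$. There exists $a_0$ such that, for any cross ranges $a_{ij}\geq a_0$, the cross-shapes $\beta_{ij}$ and $\gamma_{ij}$ can be chosen so that $(\bs a,\bs\alpha,\bs\beta,\bs\gamma)$ is exact.
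\end{theorem}

\begin{theorem}[Rigidity of spherical kernels]
\label{rigid}
Let $d\geq2$, and assume that \eqref{kernel} is valid and that $(\alpha_{ii},\beta_{ii},\gamma_{ii})$ is spherical. If $\rho_{ij}\neq0$, then $a_{ij}=a_{ii}$, $\alpha_{ij}=\alpha_{ii}$ and $\{\beta_{ij},\gamma_{ij}\}=\{\beta_{ii},\gamma_{ii}\}$. In particular, two components whose spherical covariances differ in range or in smoothness are uncorrelated.
\end{theorem}

\begin{remark}
Theorem \ref{rigid} covers the usual spherical and cubic models in $\mathbb R^3$. It concerns cross-covariances of the hypergeometric family only. Two spherical covariances with different ranges can be coupled by convolution, but the resulting cross-covariance is then outside the family.
\end{remark}

\subsection{Relation with the multivariate Mat\'ern kernel}

Associate with \eqref{kernel} the Mat\'ern kernel
\[
\bs M(\bs h)=[\rho_{ij}M_d(\bs h;s_{ij},\alpha_{ij})]_{i,j=1}^p,\qquad s_{ij}=\frac{a_{ij}}{2\sqrt{\beta_{ij}\gamma_{ij}}},
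\]
which has the same smoothness and collocated covariance matrices. Let $\widetilde{\bs M}$ be its spectral density matrix.

\begin{theorem}[Transfer of validity]
\label{transfer}
\leavevmode
\begin{itemize}
\item[(1).] If $\bs\beta=\beta\bs1$, $\bs\gamma=\gamma\bs1$ and $\bs G$ is valid, then $\bs M$ is valid.
\end{itemize}
Assume now that all the triplets satisfy the hypotheses of Theorem \ref{mat}, and put $\theta=\max_i\sum_j\tau_{ij}/(1-\tau_{ij})$.
\begin{itemize}
\item[(2).] If $\theta\leq1$ and one of the kernels $\bs G$ and $\bs M$ is valid, then the other one is valid once its off-diagonal entries are multiplied by $1-\theta$.
\item[(3).] If $\widetilde{\bs M}(\bs u)\succeq\delta\diag(\widetilde M_{ii}(\bs u))$ for all $\bs u$ and some $\delta>\theta$, then $\bs G$ is valid. For a random field with covariance $\bs M$, simple cokriging with $\bs G$ has a mean squared error at most $(1-\theta^2/\delta^2)^{-1}$ times the optimal one, for any finite data set and any target location.
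\end{itemize}
\end{theorem}

\begin{remark}
By (2), any validity condition for the multivariate Mat\'ern kernel, such as those of \cite{GKS}, \cite{AGS} or \cite{EPW}, yields one for $\bs G$. Since $|G_d-M_d|\leq\tau/(1-\tau)$ by Theorem \ref{mat}, every valid multivariate Mat\'ern kernel is a uniform limit of valid generalized Wendland kernels with the same smoothness matrix. By (1), constant shapes never allow more correlation than the Mat\'ern kernel. The gain in Theorem \ref{attain} is thus due to shapes that vary from one entry to another.
\end{remark}

\section{Specific parsimonious kernels}
\label{pars}

Given $\alpha_1,\ldots,\alpha_p>\frac d2$ and $a,b,\gamma>0$, the \emph{parsimonious} kernel is defined by
\begin{equation}
\label{parsdef}
a_{ij}=a,\qquad\alpha_{ij}=\frac{\alpha_i+\alpha_j}2,\qquad\beta_{ij}=\alpha_{ij}+b,\qquad\gamma_{ij}=\gamma .
\end{equation}
Its Mat\'ern counterpart, with the same $\bs\alpha$ and a common scale, is valid if, and only if, the matrix $[\rho_{ij}\Gamma(\alpha_{ij})/\Gamma(\alpha_{ij}-\frac d2)]$ is positive semidefinite \citep{GKS}. This can be read from \eqref{matern}.

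\begin{theorem}[Parsimonious kernel]
\label{parsthm}
\leavevmode
\begin{itemize}
\item[(1).] Let the $\alpha_i$ be distinct and $b>0$. For $\gamma$ large enough, \eqref{threshold} holds under Conditions (2) of Theorem \ref{exact}. The kernel is then valid if, and only if,
\begin{equation}
\label{parsiff}
\left[\rho_{ij}\,\frac{\Gamma(\alpha_{ij})}{\Gamma(\alpha_{ij}-\frac d2)}\,\frac{\Gamma(\alpha_{ij}+b-\frac d2)}{\Gamma(\alpha_{ij}+b)}\right]_{i,j=1}^p\succeq0 .
\end{equation}
This set of matrices $\bs\rho$ strictly contains that of the parsimonious Mat\'ern kernel.
\item[(2).] Let $\alpha_*>\max_i\alpha_i$ and $(\alpha_*,\alpha_*+b,\gamma)\in\mathcal P_0$. For every $p$, the kernel is valid if
\begin{equation}
\label{parssuff}
\left[\frac{\rho_{ij}\,\Gamma(\alpha_{ij}+b-\frac d2)}{\Gamma(\alpha_{ij}-\frac d2)\,\Gamma(\alpha_*-\alpha_{ij})}\right]_{i,j=1}^p\succeq0 .
\end{equation}
\item[(3).] There is no pair $(b,\gamma)$ and no nonempty open interval $I$ such that \eqref{parsdef} is exact for all $p$ and all $\alpha_1,\ldots,\alpha_p\in I$.
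\end{itemize}
\end{theorem}

Part (3) shows that a threshold for exactness must depend on the number of variables, as \eqref{threshold} does. Part (2) gives up necessity in exchange for moderate shapes that do not depend on $p$. Any given positive definite $\bs\rho$ satisfies \eqref{parssuff} when $b$ is small and $\alpha_*$ is large.

\begin{example}
Let $d=p=2$, $\alpha_1=\frac32$ and $\alpha_2=\frac52$, with unit variances. The parsimonious Mat\'ern kernel requires $|\rho_{12}|\leq\sqrt3/2\approx0.866$. For $b=1$ and $\gamma\geq1100$, the hypergeometric kernel is valid if, and only if, $|\rho_{12}|\leq2/\sqrt5\approx0.894$. For $b=\frac12$ and $\gamma=20$, condition \eqref{parssuff} with $\alpha_*=10$ already allows $|\rho_{12}|\leq0.885$, while \eqref{Z} excludes $|\rho_{12}|\geq0.919$.
\end{example}

\section{Concluding remarks}
\label{concl}

The multivariate Gauss hypergeometric kernel realizes every combination of ranges, smoothness parameters and nonsingular collocated correlations that is compatible with \eqref{mid}, and it does so with structures whose validity reduces to one matrix inequality. It approximates every valid multivariate Mat\'ern kernel, and it also reaches correlations that no Mat\'ern kernel with the same smoothness can reach.

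Some questions are not settled here. No closed-form description of the valid matrices $\bs\rho$ is given for arbitrary fixed shapes, and Theorem \ref{attain} does not cover singular $\bs\rho$. The threshold \eqref{threshold} is explicit but is not claimed to be optimal. Lowering it would be useful in practice, since a large $\gamma$ makes the support long compared with the distance at which the correlation becomes small.

\appendix
\section*{Appendices}

\section{Technical definitions and lemmas}
\label{appA}

\begin{definition}[Conditionally negative semidefinite matrix]
A real symmetric matrix $\bs A$ is conditionally negative semidefinite if $\bs z^\top\bs A\bs z\leq0$ whenever $\sum_iz_i=0$.
\end{definition}

For such a matrix, $[e^{-tA_{ij}}]\succeq0$ for all $t\geq0$ \citep[Chapter 3, Theorem 2.2]{BCR}. If its entries are positive, an integration against $e^{-kt}\,\mathrm dt$ gives
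\begin{equation}
\label{cauchy}
\big[(A_{ij}+k)^{-1}\big]\succeq0,\qquad k\geq0 .
\end{equation}

\begin{lemma}[Diagonal domination]
\label{dom}
Let $\bs E$ and $[e_{ij}]$ be symmetric, with $e_{ij}\geq0$, $r_i\geq0$ and $|E_{ij}|\leq e_{ij}\sqrt{r_ir_j}$. Then $\diag(r_i\sum_je_{ij})\pm\bs E\succeq0$.
\end{lemma}

\begin{proof}
One has $|\bs z^\top\bs E\bs z|\leq\frac12\sum_{i,j}e_{ij}(r_iz_i^2+r_jz_j^2)=\sum_ir_iz_i^2\sum_je_{ij}$.
\end{proof}

\begin{lemma}[Tails]
\label{tails}
If $(\alpha,\beta,\gamma)\in\mathcal P_0$, then $0<\limsup_{x\to\infty}x^\alpha F(x)<\infty$. If the triplet is not spherical, then $\inf_{x\geq0}(1+x)^\alpha F(x)>0$.
\end{lemma}

\begin{proof}
Put $c=\gamma-\alpha$ and $k=b+c-\alpha-\frac12\geq0$. The classical expansion of ${}_1F_2$ \citep[Section 3]{CY} gives, for a constant phase $\varphi$,
\[
\frac{x^\alpha F(x)}{\Gamma(\beta)\Gamma(\gamma)}=\frac1{\Gamma(b)\Gamma(c)}+\frac{x^{-k/2}}{\sqrt\pi\,\Gamma(\alpha)}\cos(2\sqrt x+\varphi)+o(1),\qquad x\to\infty .
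\]
This proves the first claim. As $F>0$ in the non-spherical case, it also proves the second claim when $k>0$. If $k=0$, then $(b-\frac12)(b-\alpha)=\frac\alpha2-bc\leq0$, so $b$ and $c$ lie between $\frac12$ and $\alpha$, with $b+c=\alpha+\frac12$. The strict log-convexity of $\Gamma$ gives $\Gamma(b)\Gamma(c)<\sqrt\pi\,\Gamma(\alpha)$ unless the triplet is spherical, and the constant term dominates.
\end{proof}

In the following, $T_c$ is a gamma random variable with shape $c$ and unit scale. The next lemma is an error estimate of the kind used for the Post--Widder operator.

\begin{lemma}[Reverse Jensen inequality]
\label{jensen}
Let $f$ be convex and twice continuously differentiable on $[0,+\infty[$, with $f$, $f'$ and $f''$ bounded. Let $c>0$ and $\phi(x)=\E f(xT_c)$. Then
\[
0\leq\phi(x)-f(cx)\leq x^2\int_0^1t^c\,\phi''(tx)\,\mathrm dt,\qquad x\geq0 .
\]
\end{lemma}

\begin{proof}
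The lower bound is Jensen's inequality. By convexity, $f(xT_c)-f(cx)\leq x(T_c-c)f'(xT_c)$. An integration by parts against the gamma density gives
\[
\E\big[x(T_c-c)f'(xT_c)\big]=x^2\,\E\big[T_cf''(xT_c)\big]=c\,x^2\,\E f''(xT_{c+1}).
\]
Now $T_{c+1}$ has the distribution of $UT_{c+2}$, where $U$ is independent of $T_{c+2}$ and has density $(c+1)t^c$ on $]0,1[$. The claim follows from $\phi''(y)=c(c+1)\,\E f''(yT_{c+2})$.
\end{proof}

For $\beta>\alpha>0$, put $B_n(\alpha,\beta)=(b)_n/(\beta)_n$. Kummer's transformation \citep[formula 13.2.39]{NIST} gives
\begin{equation}
\label{kummer}
L(x)=e^{-x}\sum_{n\geq0}B_n\frac{x^n}{n!},\qquad R(x)=e^{-x}\sum_{n\geq1}B_n\frac{x^n}{n!}.
\end{equation}
Series of this form were used by \cite{KS} to prove log-convexity in the parameters of the Kummer function. They are used below at the level of matrices.

\begin{lemma}[Differential inequalities]
\label{diff}
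Let $\beta>\alpha>0$ and $K=\alpha(\alpha+1)\max\{1,2/(b(b+1))\}$. For $x\geq0$ and $t\in\,]0,1]$,
\[
-xL'(x)\leq\frac{\alpha R(x)}{\min\{1,b\}},\qquad x^2L''(x)\leq KR(x),\qquad R(tx)\leq t^{-2\alpha}R(x).
\]
\end{lemma}

\begin{proof}
Write $\pi_n=e^{-x}x^n/n!$, so that $x\pi_n'=n\pi_n-(n+1)\pi_{n+1}$. Since $B_{n-1}-B_n=\alpha B_n/(b+n-1)$,
\[
-xL'=\sum_{n\geq1}\frac{n\alpha}{b+n-1}B_n\pi_n,\qquad xR'=B_1\pi_1-\sum_{n\geq2}\frac{n\alpha}{b+n-1}B_n\pi_n .
\]
The first inequality follows from $n/(b+n-1)\leq1/\min\{1,b\}$. For $n\geq2$ this ratio is at most $2$. Hence $xR'\geq-2\alpha R$ and $x^{2\alpha}R(x)$ is nondecreasing, which is the third inequality. Finally, applying \eqref{kummer} to $L''=\frac{(\alpha)_2}{(\beta)_2}L(\alpha+2,\beta+2;\cdot)$ gives
\[
x^2L''=\alpha(\alpha+1)\sum_{n\geq2}\frac{n(n-1)}{(b+n-1)(b+n-2)}B_n\pi_n .
\]
The fraction is at most $1$ if $b\geq1$, and at most $2/(b(b+1))$ if $b<1$.
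\end{proof}

\begin{lemma}[Size of the Kummer coefficients]
\label{coef}
Let $\phi_n(\alpha)=\int_0^1t^{\alpha-1}(1-t)^{n-1}\mathrm dt$ for $n\geq1$. Then
\[
\frac{\alpha b}{\beta}\,\phi_n(\alpha)\leq B_n(\alpha,\beta)\leq\frac{\Gamma(\beta)}{\Gamma(\alpha)\Gamma(b)}\,\phi_n(\alpha),
\]
and $\phi_n(\alpha)^2\leq\phi_n(\alpha')\phi_n(\alpha'')$ whenever $\alpha',\alpha''>0$ and $2\alpha\geq\alpha'+\alpha''$.
\end{lemma}

\begin{proof}
The ratio $B_n/\phi_n=(\alpha)_n(b)_n/((\beta)_n(n-1)!)$ equals $\alpha b/\beta$ for $n=1$. It is multiplied by $(n+\alpha)(n+b)/(n(n+\beta))>1$ when $n$ increases by one, and it tends to $\Gamma(\beta)/(\Gamma(\alpha)\Gamma(b))$. The last claim follows from the Cauchy--Schwarz inequality, since $\phi_n$ is decreasing.
\end{proof}

\section{Proofs}
\label{appB}

\begin{proof}[Proof of Theorem \ref{lag}]
Put $c=\gamma-\alpha$. With $K$ as in Lemma \ref{diff}, the assumption $\eta\leq1$ reads $c\geq\alpha+1+K$. We first check that
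\begin{equation}
\label{shift}
b+c\geq\alpha+\tfrac52,\qquad2bc\geq\alpha+2 .
\end{equation}
Note that $\alpha(\alpha+1)>\frac34$. If $b\geq1$, then $b+K\geq\frac74$ and $2bc\geq2\alpha+2$. If $b<1$, then $b+K\geq b+\frac3{4b}\geq\sqrt3$, and
\[
2bc\geq2b(\alpha+1)+\frac{4\alpha(\alpha+1)}{b+1}\geq2(\alpha+1)\Big(b+\frac1{b+1}\Big)\geq2\alpha+2 .
\]
In both cases \eqref{shift} holds, so that $(\alpha+k,\beta+k,\gamma+k)\in\mathcal P_0$ for $k=0,1,2$. Since
\[
(-1)^kF^{(k)}(x)=\frac{(\alpha)_k}{(\beta)_k(\gamma)_k}F(\alpha+k,\beta+k,\gamma+k;x),
\]
$F$ is nonincreasing and convex. By Lemma \ref{tails}, $F$, $F'$ and $F''$ are bounded.

A term-by-term integration gives $\E F(xT_\gamma)=L(x)$. Lemmas \ref{jensen} and \ref{diff} then yield
\[
0\leq L(x)-F(\gamma x)\leq K\int_0^1t^{\gamma-2}R(tx)\,\mathrm dt\leq\frac{K\,R(x)}{\gamma-2\alpha-1}=\eta R(x).
\]
The lower bound in \eqref{lagbound} follows because $F(\gamma tx)\geq F(\gamma x)$. For the upper bound, $F(\gamma tx)\leq L(tx)$ and, by Lemma \ref{diff},
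\[
L(tx)-L(x)=\int_t^1-sxL'(sx)\,\frac{\mathrm ds}s\leq\frac{\alpha R(x)}{\min\{1,b\}}\int_t^1s^{-2\alpha-1}\mathrm ds=\frac{t^{-2\alpha}-1}{2\min\{1,b\}}R(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mat}]
One has $L(x)=\E e^{-xV}$, with $V$ a beta random variable with parameters $(\alpha,b)$, so $L$ satisfies the hypotheses of Lemma \ref{jensen}. For $T_\beta$ independent of $V$, the product $VT_\beta$ is distributed as $T_\alpha$. Therefore
\begin{equation}
\label{mix}
\E L(xT_\beta)=(1+x)^{-\alpha}=:P(x).
\end{equation}
As $x^2P''(x)\leq\alpha(\alpha+1)P(x)$ and $P(tx)\leq t^{-\alpha}P(x)$ for $t\leq1$, Lemma \ref{jensen} gives
\[
0\leq P(x)-L(\beta x)\leq\frac{\alpha(\alpha+1)}{\beta-\alpha-1}P(x).
\]
Here $b>1$, so $\eta=\alpha(\alpha+1)/(\gamma-2\alpha-1)<1$. Theorem \ref{lag} and $R\leq L$ give $(1-\eta)L(\beta x)\leq F(\beta\gamma x)\leq L(\beta x)$. Combining the two estimates proves the first claim.

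For $a=2s\sqrt{\beta\gamma}$, the ratio of \eqref{density} to \eqref{matern} is therefore a constant $\kappa$ times a function with values in $[1-\tau,1]$. Both densities integrate to one, so $1\leq\kappa\leq(1-\tau)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\bs B_n=[B_n(\alpha_{ij},\beta_{ij})]$. We first show that each set of conditions implies
\begin{equation}
\label{margin}
\bs B_n\succeq\diag(\delta_iB_{n,ii}),\qquad n\geq1 .
\end{equation}

Under Conditions (1), the matrix $\bs B_n^0=(b_0)_n[1/(\alpha_{ij}+b_0)_n]$ is positive semidefinite by \eqref{cauchy} and Schur's product theorem. It has the same off-diagonal entries as $\bs B_n$. The ratio $B^0_{n,ii}/B_{n,ii}$ is the product over $k=0,\ldots,n-1$ of the factors
\[
\frac{(b_0+k)(\alpha_{ii}+b_{ii}+k)}{(\alpha_{ii}+b_0+k)(b_{ii}+k)} .
\]
Each factor is at most one and the first equals $1-\delta_i$, which proves \eqref{margin}.

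Under Conditions (2), $\bs B_n=\bs B_1\circ\bs Q_n$, where $\bs Q_1=\bs1$ and $\bs Q_n$ is the element-wise product of the matrices $[b_{ij}+k]$ and $[(\beta_{ij}+k)^{-1}]$ for $k=1,\ldots,n-1$. All of them are positive semidefinite. By the definition of $\delta_i$, \eqref{margin} holds for $n=1$, and multiplying it element-wise by $\bs Q_n$ gives the general case.

Under Conditions (3), Lemma \ref{coef} gives, for $i\neq j$,
\[
B_{n,ij}\leq w_{ij}\sqrt{\phi_n(\alpha_{ii})\phi_n(\alpha_{jj})}\leq\frac{w_{ij}}{\sqrt{v_iv_j}}\sqrt{B_{n,ii}B_{n,jj}} .
\]
Applying Lemma \ref{dom} to the off-diagonal part of $\bs B_n$ proves \eqref{margin}.

Now assume \eqref{threshold}. Then $\delta_i>0$, and $\delta_i\leq1$ by the diagonal of \eqref{margin}. So $\eta_{ij}\leq1$, Theorem \ref{lag} applies to every entry, and the triplets belong to $\mathcal P_d$. Fix $\bs u$ and put
\[
x=\pi^2\|\bs u\|^2\max_{k,l}\frac{a_{kl}^2}{\gamma_{kl}},\qquad\bs R=[R(\alpha_{ij},\beta_{ij};x)].
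\]
By \eqref{kummer} and \eqref{margin}, $\bs R\succeq\diag(\delta_iR_{ii})$. In particular, $0\leq R_{ij}\leq\sqrt{R_{ii}R_{jj}}$. The $(i,j)$ entry of $\bs F(\bs u)$ is $F(\alpha_{ij},\beta_{ij},\gamma_{ij};\gamma_{ij}t_{ij}x)$. Hence \eqref{lagbound} allows us to write
\[
\bs F(\bs u)=e^{-x}\bs1+\bs R+\bs E+\bs D,\qquad|E_{ij}|\leq\varepsilon_{ij}R_{ij},
\]
where $\bs D$ is the diagonal matrix formed by the positive parts of the diagonal entries of $\bs F(\bs u)-e^{-x}\bs1-\bs R$. By Lemma \ref{dom} and \eqref{threshold}, $\bs E\succeq-\diag(\delta_iR_{ii})$, so that $\bs F(\bs u)\succeq0$. By \eqref{specmat} and Schur's product theorem, \eqref{Z} is sufficient for validity. It is necessary because $\bs F(\bs0)=\bs1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attain}]
If the kernel is valid and $\rho_{ij}\neq0$, the $2\times2$ principal minors of \eqref{specmat} show that $F_{ij}(\bs u)^2$ is at most a constant times $F_{ii}(\bs u)F_{jj}(\bs u)$. By Lemma \ref{tails}, the latter product is $O(\|\bs u\|^{-2\alpha_{ii}-2\alpha_{jj}})$, whereas $\|\bs u\|^{4\alpha_{ij}}F_{ij}(\bs u)^2$ does not tend to zero. This gives \eqref{mid}.

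For the converse, a rescaling of the components reduces the problem to the last assertion of the theorem. If $2\alpha_{ij}<\alpha_{ii}+\alpha_{jj}$ for some pair, then \eqref{mid} forces the corresponding entry of $\bs G$ to vanish, whatever its parameters. We may thus assume that $2\alpha_{ij}\geq\alpha_{ii}+\alpha_{jj}$ for all pairs. Below, $C_1$, $C_2$ and $C_3$ depend only on $d$, $\bs a$ and $\bs\alpha$. For $\epsilon,c_1,c_2\in\,]0,1]$, take
\[
b_{ii}=\epsilon,\qquad b_{ij}=c_1\epsilon\quad(i\neq j),\qquad\gamma_{ij}=\frac{a_{ij}^2}{c_2\epsilon}.
\]
Since $\alpha_{ii}>\frac12$, one has $v_i\geq\epsilon/3$. Also
\[
w_{ij}=\frac{b_{ij}\,\Gamma(\alpha_{ij}+b_{ij})}{\Gamma(\alpha_{ij})\Gamma(1+b_{ij})}\leq C_1c_1\epsilon\qquad(i\neq j).
\]
Fix $c_1$ so small that Conditions (3) of Theorem \ref{exact} give $\delta_i\geq\frac12$ for every $\epsilon$. For $c_2$ small enough, $\gamma_{ij}\geq2(2\alpha_{ij}+1)$. As all the $t_{ij}$ equal one,
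\[
\varepsilon_{ij}=\eta_{ij}\leq\frac{4\alpha_{ij}(\alpha_{ij}+1)}{b_{ij}\gamma_{ij}}\leq\frac{C_2c_2}{c_1}.
\]
Fix $c_2$ so small that \eqref{threshold} holds for every $\epsilon$. The structure is then exact.

As $\epsilon\to0$,
\[
\frac{\Gamma(\alpha_{ij})\Gamma(\beta_{ij}-\frac d2)}{\Gamma(\alpha_{ij}-\frac d2)\Gamma(\beta_{ij})}=1+O(\epsilon),\qquad
\frac{\gamma_{ij}^{d/2}\,\Gamma(\gamma_{ij}-\frac d2)}{\Gamma(\gamma_{ij})}=1+O(\epsilon).
\]
Therefore $\zeta_{ij}=(\pi c_2\epsilon)^{d/2}(1+O(\epsilon))$. For any correlation matrix $\bs\rho$, the matrix $(\pi c_2\epsilon)^{-d/2}[\rho_{ij}\zeta_{ij}]$ thus differs from $\bs\rho$ by at most $C_3\epsilon$ in operator norm, where we may take $C_3\geq1$. With $\epsilon=\lambda/C_3$, \eqref{Z} holds whenever $\bs\rho$ has no eigenvalue below $\lambda$. The shapes satisfy the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
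Put $y=\pi^2\|\bs u\|^2$ and $f_i(y)=F(\alpha_{ii},\beta_{ii},\gamma_{ii};a_{ii}^2y)$. By Lemma \ref{tails}, $-\log f_i(y)$ is continuous, is $O(y)$ at zero and is $O(\log y)$ at infinity. So there exists $\ell>0$ such that $f_i(y)\geq e^{-x/2}$ for all $i$ and $y$, where $x=\ell^2y$. Using Lemma \ref{tails} again, there is $c>0$ such that
\begin{equation}
\label{gap}
f_i(y)-e^{-x}\geq f_i(y)\,(1-e^{-x/2})\geq c\min\{x,x^{-\alpha_{ii}}\}.
\end{equation}
Let $\Psi(\alpha;x)=e^{-x}\sum_{n\geq1}\phi_n(\alpha)x^n/n!$. Lemma \ref{coef} with $b=1$ and the formula $L(\alpha,\alpha+1;x)=\alpha\int_0^1t^{\alpha-1}e^{-tx}\mathrm dt$ give
\[
\frac\alpha{\alpha+1}\Psi(\alpha;x)\leq R(\alpha,\alpha+1;x)\leq\min\{x,\Gamma(\alpha+1)x^{-\alpha}\}.
\]
By \eqref{gap}, there is $c'>0$ such that $f_i(y)-e^{-x}\geq c'\Psi(\alpha_{ii};x)$ for all $i$ and $y$.

For $i\neq j$, take $b_{ij}=b_0$, with $b_0$ so small that $\sum_{j\neq i}w_{ij}\leq c'$ for all $i$, and take $\gamma_{ij}=a_{ij}^2/\ell^2$. Choose $a_0$ so that $a_{ij}\geq a_0$ implies $\gamma_{ij}>2\alpha_{ij}+1$ and $\eta_{ij}\leq1$. Theorem \ref{lag}, Lemma \ref{coef} and the Cauchy--Schwarz inequality give
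\[
0\leq F_{ij}(\bs u)-e^{-x}\leq R(\alpha_{ij},\beta_{ij};x)\leq w_{ij}\sqrt{\Psi(\alpha_{ii};x)\Psi(\alpha_{jj};x)}\qquad(i\neq j).
\]
By Lemma \ref{dom}, $\bs F(\bs u)-e^{-x}\bs1\succeq0$, and the structure is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\nu=\alpha_{ii}-\frac12>\frac12$, and let $j_{\nu,m}$ be the $m$-th positive zero of $J_\nu$. The entry $F_{ii}(\bs u)$ vanishes when $\pi a_{ii}\|\bs u\|=j_{\nu,m}$. Since \eqref{specmat} is positive semidefinite and $\rho_{ij}\neq0$, so does $F_{ij}(\bs u)$. By the strict positivity recalled in Section \ref{uni}, the $(i,j)$ triplet is spherical. With $\nu'=\alpha_{ij}-\frac12>0$ and $k=a_{ij}/a_{ii}$, it follows that $k\,j_{\nu,m}=j_{\nu',m'}$ for every $m$ and some integer $m'=m'(m)$.

Put $\mu=4\nu^2$ and $t_m=(m+\frac\nu2-\frac14)\pi$, and define $\mu'$ and $t'_{m}$ likewise from $\nu'$. McMahon's expansion \citep[formula 10.21.19]{NIST} reads
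\[
j_{\nu,m}=t_m-\frac{\mu-1}{8t_m}-\frac{4(\mu-1)(7\mu-31)}{3(8t_m)^3}+O(t_m^{-5}).
\]
Hence $kt_m-t'_{m'}\to0$. Taking differences in $m$ shows that the integers $m'(m+1)-m'(m)$ tend to $k$, so they equal $k$ for large $m$. The sequence $kt_m-t'_{m'}$ is then eventually constant, hence zero. Identifying the next two terms of the expansions gives
\[
\mu'-1=k^2(\mu-1),\qquad(\mu'-1)(7\mu'-31)=k^4(\mu-1)(7\mu-31).
\]
Since $\mu\neq1$, the second equation reduces to $7\mu'-31=k^2(7\mu-31)$. Subtracting seven times the first one gives $k^2=1$. Thus $k=1$ and $\nu'=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
(1) Let $T_\beta$ and $T_\gamma$ be independent. By \eqref{mix} and $\E F(xT_\gamma)=L(x)$, one has $\E F(xT_\beta T_\gamma)=(1+x)^{-\alpha}$. With \eqref{density} and \eqref{matern}, this gives
\[
\E\,\widetilde{\bs G}\Big(\sqrt{\frac{T_\beta T_\gamma}{\beta\gamma}}\;\bs u\Big)=(\beta\gamma)^{d/2}\,\frac{\Gamma(\beta-\frac d2)\Gamma(\gamma-\frac d2)}{\Gamma(\beta)\Gamma(\gamma)}\;\widetilde{\bs M}(\bs u).
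\]
So $\widetilde{\bs M}(\bs u)$ is a mixture of positive semidefinite matrices.

(2) By Theorem \ref{mat}, $|\widetilde G_{ij}-\widetilde M_{ij}|$ is at most $\tau_{ij}/(1-\tau_{ij})$ times each of $|\widetilde M_{ij}|$ and $|\widetilde G_{ij}|$. If $\widetilde{\bs M}\succeq\delta\diag(\widetilde M_{ii})$ with $\delta\geq\theta$, Lemma \ref{dom} therefore gives
\begin{equation}
\label{sandwich}
\Big(1+\frac\theta\delta\Big)\widetilde{\bs M}\ \succeq\ \widetilde{\bs G}\ \succeq\ \Big(1-\frac\theta\delta\Big)\widetilde{\bs M}\ \succeq\ 0 .
\end{equation}
Multiplying the off-diagonal entries of a valid $\bs M$ by $1-\theta$ replaces $\widetilde{\bs M}$ with $(1-\theta)\widetilde{\bs M}+\theta\diag(\widetilde M_{ii})$, for which the hypothesis holds with $\delta=\theta$. The same argument applies with $\bs G$ and $\bs M$ interchanged.

(3) Validity follows from \eqref{sandwich}. The efficiency bound is of a classical type \citep{Cleveland}, and its proof is short. Let $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_G$ be the covariances of finite linear combinations of the field under $\bs M$ and $\bs G$, and let $\|\cdot\|$ be the norm of the former. By \eqref{sandwich} and polarization, $|\langle X,Y\rangle-\langle X,Y\rangle_G|\leq\frac\theta\delta\|X\|\,\|Y\|$. Let $e$ and $e'$ be the cokriging errors obtained with $\bs M$ and $\bs G$. Their difference $v=e'-e$ is a linear combination of the data, so $\langle e,v\rangle=\langle e',v\rangle_G=0$. Hence $\|v\|^2=\langle e',v\rangle\leq\frac\theta\delta\|e'\|\,\|v\|$, and
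\[
\|e\|^2=\|e'\|^2-\|v\|^2\geq(1-\theta^2/\delta^2)\|e'\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{parsthm}]
(1) The matrix $\bs\beta$ is conditionally negative semidefinite and $\bs\beta-\bs\alpha=b\bs1\succeq0$. The matrix $[b/\beta_{ij}]$ is a Cauchy matrix with distinct nodes, so $\delta_i>0$. All the $t_{ij}$ equal one, and $\eta_{ij}\to0$ as $\gamma\to\infty$. Theorem \ref{exact} then applies, and \eqref{Z} reduces to \eqref{parsiff}. The matrix with entries
\[
\frac{\Gamma(\alpha_{ij}+b-\frac d2)}{\Gamma(\alpha_{ij}+b)}=\frac1{\Gamma(\frac d2)}\int_0^1t^{\alpha_i/2}\,t^{\alpha_j/2}\,t^{b-\frac d2-1}(1-t)^{\frac d2-1}\mathrm dt
\]
is the Gram matrix of linearly independent functions, so it is positive definite. If $\bs\rho$ is valid for the parsimonious Mat\'ern kernel, the matrix in \eqref{parsiff} is the element-wise product of a positive definite matrix and a positive semidefinite matrix with positive diagonal. It is therefore positive definite. Since the matrix in \eqref{parsiff} is singular for some $\bs\rho$ that satisfy \eqref{parsiff}, the inclusion is strict.

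(2) The triplets $(\alpha_{ij},\alpha_{ij}+b,\gamma)$ belong to $\mathcal P_d$ because $\alpha_{ij}<\alpha_*$. For $0<\alpha<\alpha_*$ and $k\in\mathbb N$, Gauss's summation formula \citep[formula 15.4.20]{NIST} gives
\[
\frac{\Gamma(\alpha+k)}{\Gamma(\alpha+b+k)}=\sum_{n\geq0}\frac{(b)_n(\alpha_*-\alpha)_n}{n!}\,\frac{\Gamma(\alpha_*+k)}{\Gamma(\alpha_*+b+n+k)} .
\]
Multiply by $(-x)^k/(k!(\gamma)_k)$ and sum over $k$. The double series converges absolutely, and one obtains
\[
\frac{\Gamma(\alpha)\Gamma(\alpha_*-\alpha)}{\Gamma(\alpha+b)}F(\alpha,\alpha+b,\gamma;x)=\sum_{n\geq0}\Gamma(\alpha_*+n-\alpha)\,\Phi_n(x),
\]
where
\[
\Phi_n(x)=\frac{(b)_n\,\Gamma(\alpha_*)}{n!\,\Gamma(\alpha_*+b+n)}F(\alpha_*,\alpha_*+b+n,\gamma;x)
\]
does not depend on $\alpha$. It is nonnegative because its triplet belongs to $\mathcal P_0$. By Euler's integral, $[\Gamma(\alpha_*+n-\alpha_{ij})]\succeq0$. Up to a positive constant, $\widetilde{\bs G}(\bs u)$ is thus the element-wise product of the matrix in \eqref{parssuff} with a sum of positive semidefinite matrices.

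(3) Suppose that such $b$, $\gamma$ and $I$ exist. Fix $x$ with ${}_0F_1(;\gamma;-x)<0$, which is possible because $J_{\gamma-1}$ changes sign, and put $\psi(\alpha)=F(\alpha,\alpha+b,\gamma;x)$. Exactness means that $[\psi(\frac12(\alpha_i+\alpha_j))]\succeq0$ for all finite subsets of $I$. By the Bernstein--Widder theorem \citep[Chapter VI]{Widder}, $\psi$ coincides on $I$ with the two-sided Laplace transform of a nonnegative measure. A finite real endpoint of the strip of convergence of such a transform is a singular point \citep[Chapter II]{Widder}, whereas $\psi$ is analytic in the half-plane $\operatorname{Re}\alpha>0$. The representation therefore holds on $]0,+\infty[$, and $\psi\geq0$ there. This contradicts the fact that $\psi(\alpha)\to{}_0F_1(;\gamma;-x)<0$ as $\alpha\to+\infty$.
\end{proof}

\end{document}
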